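# A short proof that large inhomogeneities generate target patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Jaramillo's theorem that a slowly decaying defect generates a $C^1$ branch of target patterns in the planar viscous eikonal equation. The proof consists of one maximization problem and one quadratic fixed point equation. It works for every defect strength, gains a derivative, and gives uniqueness. We also show that the theorem's frequency formula is not an asymptotic law for large defects, since its prefactor diverges, and we find the correct laws.

## 1. The theorem

A target pattern of $\phi_t=\Delta\phi-b|\nabla\phi|^2-\varepsilon g$ on $\mathbb R^2$, with $b>0$, is a solution $\phi(r)-\Omega t$ whose wavenumber $\partial_r\phi$ has a positive limit as $r=|x|\to\infty$. Its profile solves

$$\Delta\phi-b|\nabla\phi|^2-\varepsilon g+\Omega=0. \tag{1}$$

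Let $H^k_\sigma$ be the space of functions with $(1+r^2)^{\sigma/2}D^\alpha f\in L^2(\mathbb R^2)$ for $|\alpha|\le k$, and let $L^2_\sigma=H^0_\sigma$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\gamma$ be Euler's constant.

**Hypothesis.** Fix an integer $k\ge2$ and $\sigma\in(0,1)$. Assume $g=g_c+g_f$, where both summands are radial and nonnegative, $g_f\in H^k_\sigma$, and $0\not\equiv g_c\in H^k_\tau$ for some $\tau>1$. Put

$$\mu=\int_0^\infty g_c(r)\,r\,dr\in(0,\infty),\qquad a=-\varepsilon b\mu .$$

This is Hypothesis 1.1 of [J], without its conditions on the support and pointwise decay of $g_f$.

**Theorem 1.** *There is a family of radial solutions $(\phi(\cdot\,;\varepsilon),\Omega(\varepsilon))$ of (1) that vanishes at $\varepsilon=0$ and is $C^1$ from $[0,\infty)$ into $H^{k+2}_{\rm loc}(\mathbb R^2)\times\mathbb R$. For $\varepsilon>0$ we have $\Omega>0$ and*

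$$\phi=-\frac1b\,\chi(\Lambda r)\log K_0(\Lambda r)+\phi_1(r;\varepsilon)+\varepsilon c,\qquad \Lambda=\sqrt{b\Omega}, \tag{2}$$

*where:*

- *(i) $c$ is an arbitrary constant;*
- *(ii) $K_0$ is the modified Bessel function of the second kind of order zero;*
- *(iii) $\nabla\phi_1\in H^{k+1}_\sigma$, with $C^1$ dependence on $\varepsilon>0$ in this norm. In particular, $\partial_r\phi_1$ and its first $k+1$ radial derivatives lie in $L^2_\sigma$;*
- *(iv) $\Omega=C(\varepsilon)\,4e^{-2\gamma}e^{2/a}$, with $C$ positive and $C^1$ on $(0,\infty)$.*

*Moreover $\partial_r\phi\to\Lambda/b$ as $r\to\infty$. Up to adding a constant to $\phi$, the pair $(\phi,\Omega)$ is the only radial $C^2$ solution of the form (2) with $\Lambda>0$ and $\partial_r\phi_1\in L^2_\sigma$.*

### Relation to the original statement

This is Theorem 1 of [J], with $\varepsilon_0=\infty$, one more derivative, and uniqueness. The wording in [J] leaves three points open:

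- whether $C$ is regular at $\varepsilon=0$, where the formula in (iv) is undefined;
- in which norm the family is $C^1$ at $\varepsilon=0$;
- whether "$\partial_r\phi_1\in H^k_{r,\sigma}$" refers to radial derivatives, as in the proof of [J, Lemma 2.3], or to Cartesian derivatives of the scalar function $\partial_r\phi_1$.

The next result settles all three. In each case the more demanding reading is false in general. By uniqueness, no other construction can satisfy it.

**Proposition 2.**

- *(a) If $g_f\equiv0$, then $C$ extends to a positive $C^1$ function on $[0,\infty)$. Otherwise $C(\varepsilon)\to\infty$ as $\varepsilon\to0$.*
- *(b) The map $\varepsilon\mapsto\nabla\phi_1$, extended by zero, is not differentiable at $\varepsilon=0$ even in $L^2(\mathbb R^2)$.*
- *(c) If $g(0)>0$ and $\varepsilon>0$ is small, the scalar function $x\mapsto\partial_r\phi_1(|x|)$ is not $H^2$ near the origin.*

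Thus for large defects, (iv) says only that $\Omega$ is positive and $C^1$ for $\varepsilon>0$. The true size of $\Omega$ is as follows.

**Proposition 3.** *Suppose $r^mg(r)\to A\in(0,\infty)$ as $r\to\infty$. Then, as $\varepsilon\to0$,*

$$b\Omega\sim E_m\,(Ab\varepsilon)^{2/(2-m)}\quad(1<m<2),\qquad\qquad \log\Omega\sim-\frac{\pi}{\sqrt{Ab\varepsilon}}\quad(m=2).$$

*Here $E_m\in(0,\infty)$ is the supremum of $\int(|x|^{-m}v^2-|\nabla v|^2)$ over radial $v\in H^1$ with $\|v\|_2\le1$.*

So the assertion in [J] that the frequency is small beyond all orders is true for $m=2$ and false for $m<2$. For example, $g=(1+r^2)^{-3/4}$ satisfies the hypothesis of [J] with $\sigma<1/2$, and its frequency is of order $\varepsilon^4$.

### Previous work and what is new

Target patterns were constructed for strongly localized defects by Kollár and Scheel [KS], and for $g\in L^2_\tau$ with $\tau>1$ by Jaramillo and Venkataramani [JV]. The only argument I know for large defects is that of [J]. It uses Fredholm theory in Kondratiev spaces, a bordering lemma, intermediate and far field approximations, matched asymptotics, and three applications of the implicit function theorem in weighted spaces.

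The Hopf–Cole transformation turns (1) into a Schrödinger ground state problem, as noted in [J, JV]. The existence of weakly coupled ground states in the plane is classical. For their asymptotics with integrable potentials, see Simon [S] and the recent extension [BSW]. These results do not give (iii), or differentiability at $\varepsilon=0$ for defects of infinite mass.

The new contribution is the short proof in Section 2. Its ingredients are standard, and two observations make it short.

1. We maximize the energy over the unit *ball* of $L^2$ instead of the unit sphere. The nonnegative maximizer then exists and is unique even at $\varepsilon=0$. The usual Hellmann–Feynman argument gives $\Omega\in C^1[0,\infty)$, so no matching is needed.
2. The ground state and $K_0$ are described by the *same* Riccati equation, at parameters $\varepsilon$ and $0$. In the far field, $\partial_r\phi_1$ is the difference of two of its solutions.

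We use Rellich's theorem, Sobolev embedding and multiplication, interior regularity for $\Delta$, and the contraction principle with parameters. No spectral theory and no result of [J] is quoted.

Propositions 2 and 3 are not used in the proof of Theorem 1. They correct the interpretation of [J], and have the following precedents. The case $g_f\equiv0$ of Proposition 2(a) follows Simon's method [S]. Weakly bound states for tails with $m<2$ are studied in [EEK, P]. An exponent like ours for $m=2$ occurs for spiral waves [ABS].

## 2. Proof of Theorem 1

Replacing $(\phi,\varepsilon,\Omega)$ by $(b\phi,b\varepsilon,b\Omega)$, we assume from now on that $b=1$. Since (1) is invariant under adding constants, we also take $c=0$. With $u=e^{-\phi}$, equation (1) becomes

$$\Delta u=(\Omega-\varepsilon g)u. \tag{3}$$

Because $g\in H^2(\mathbb R^2)$, it is continuous and tends to zero at infinity.

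### Step 1. The frequency

By the divergence theorem, a radial $H^2_{\rm loc}$ solution of (3) satisfies $ru'=\int_0^r(\Omega-\varepsilon g)u\,s\,ds$. Hence

$$u(r)=u(0)+\int_0^r s\log(r/s)\,\bigl(\Omega-\varepsilon g(s)\bigr)u(s)\,ds. \tag{4}$$

On $C[0,R]$, the $n$th power of this integral operator has norm at most $(\|\Omega-\varepsilon g\|_\infty R^2/4)^n/(n!)^2$. So $u=u(0)\,U(\cdot\,;\varepsilon,\Omega)$, where the Neumann series $U$ is an entire function of $(\varepsilon,\Omega)$ with values in $C[0,R]$.

For $\varepsilon\ge0$ define

$$G(u)=\int gu^2,\qquad J_\varepsilon(u)=\varepsilon G(u)-\int|\nabla u|^2,$$

$$\Omega(\varepsilon)=\sup\{J_\varepsilon(u):\ u\in H^1(\mathbb R^2)\text{ radial},\ \|u\|_2\le1\}\ \ge0 .$$

Every competitor with $J_\varepsilon(u)\ge0$ satisfies $\|\nabla u\|_2^2\le\varepsilon\|g\|_\infty$. By Rellich's theorem and the decay of $g$, the functional $G$ is continuous along weakly convergent sequences in $H^1$. Hence the supremum is attained, and after taking absolute values it is attained at some $u_\varepsilon\ge0$. For $\varepsilon=0$ the only maximizer is $u_0=0$, and $\Omega(0)=0$.

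*Positivity.* Let $\varepsilon>0$ and $0<\nu<\int_0^\infty gr\,dr$. Choose $D$ with $\nu_D:=\int_0^Dgr\,dr>\nu$, and put $L=1/(\varepsilon\nu)$. Let $\eta$ equal $1$ for $r\le D$, equal $0$ for $r\ge De^L$, and be affine in $\log r$ in between. Then

$$\|\nabla\eta\|_2^2=2\pi\varepsilon\nu,\qquad G(\eta)\ge2\pi\nu_D,\qquad \|\eta\|_2^2\le\pi D^2e^{2L}.$$

Therefore

$$\Omega(\varepsilon)\ge 2(\nu_D-\nu)D^{-2}\,\varepsilon\, e^{-2/(\varepsilon\nu)}>0. \tag{5}$$

By homogeneity, $\|u_\varepsilon\|_2=1$. The Euler–Lagrange equation is (3) with $\Omega=\Omega(\varepsilon)$; radial test functions suffice, by averaging over rotations. So $u_\varepsilon\in H^2$, and $u_\varepsilon$ is a positive multiple of

$$U_\varepsilon:=U(\cdot\,;\varepsilon,\Omega(\varepsilon)).$$

In particular, the nonnegative maximizer is unique. Also $U_\varepsilon>0$, since a zero at some $r>0$ would be a double zero of a nontrivial solution of a second order linear ODE.

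*Differentiability.* Let $\varepsilon_n\to\varepsilon\ge0$. The sequence $u_{\varepsilon_n}$ is bounded in $H^1$. Passing to the limit in $J_{\varepsilon_n}(u_{\varepsilon_n})\ge J_{\varepsilon_n}(u_\varepsilon)$ shows that each weak limit point is a nonnegative maximizer of $J_\varepsilon$, and so equals $u_\varepsilon$. Thus $G(u_\varepsilon)$ is continuous on $[0,\infty)$.

Using each of $u_\varepsilon,u_\delta$ as a competitor for the other gives

$$(\delta-\varepsilon)\,G(u_\varepsilon)\le\Omega(\delta)-\Omega(\varepsilon)\le(\delta-\varepsilon)\,G(u_\delta).$$

Consequently

$$\Omega\in C^1[0,\infty),\qquad \Omega'(\varepsilon)=G(u_\varepsilon),\qquad\Omega'(0)=0. \tag{6}$$

By (5) and (6), the function $C=\frac14e^{2\gamma}e^{-2/a}\,\Omega$ is positive and $C^1$ on $(0,\infty)$. This proves (iv).

### Step 2. The profile on bounded sets

Put $\phi=-\log U_\varepsilon$. It solves (1), and it vanishes at $\varepsilon=0$ because $U_0=1$.

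By (6), the map $\varepsilon\mapsto U_\varepsilon$ is $C^1$ from $[0,\infty)$ into $C[0,R]$ for every $R$. Apply the interior estimate

$$\|f\|_{H^{j+2}(B_R)}\le \mathrm{const}\,\bigl(\|\Delta f\|_{H^j(B_{2R})}+\|f\|_{L^2(B_{2R})}\bigr)$$

to (3) and its difference quotients in $\varepsilon$. First take $j=0$, using that $g$ is bounded. Then take $j=2,\dots,k$, using that $H^j$ of a disc is an algebra. It follows that $U_\varepsilon$ is $C^1$ from $[0,\infty)$ into $H^{k+2}_{\rm loc}$. Since $U_\varepsilon>0$, so is $\phi$.

Define $\phi_1$ by (2). On any disc, the Bessel term in (2) is smooth in $(x,\Lambda)$ for $\Lambda>0$ and vanishes for small $\Lambda$. So $\phi_1$ is also $C^1$ from $[0,\infty)$ into $H^{k+2}_{\rm loc}$.

### Step 3. The far field

For $\lambda>0$, direct substitution shows that

$$V(r)=r^{-1/2}\exp\Bigl(-\lambda r+\int_R^r w\Bigr)$$

solves $\Delta V=(\lambda^2-\varepsilon g)V$ on $r>R$ exactly when

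$$w'=2\lambda w-w^2-q_\varepsilon,\qquad q_\varepsilon=\varepsilon g+\frac1{4r^2}. \tag{7}$$

Equation (7) follows by differentiation from

$$w=T_\lambda(q_\varepsilon+w^2),\qquad (T_\lambda f)(r)=\int_0^\infty e^{-2\lambda t}f(r+t)\,dt. \tag{8}$$

We solve (8) in the Hilbert space $X_R$, $R\ge1$, with norm

$$\|f\|^2=\sum_{j=0}^k\int_R^\infty|f^{(j)}|^2\,r^{2\sigma+1}\,dr .$$

We need three facts.

- For $j<k$, the inequality $\sup h^2\le\int_R^\infty(h^2+h'^2)$ gives $\|f^{(j)}\|_\infty\le\|f\|$ and $f(\infty)=0$. By Leibniz's rule, $\|fh\|\le M\|f\|\|h\|$ with $M$ depending only on $k$.
- The weight is increasing, so $\|f(\cdot+t)\|\le\|f\|$ for $t\ge0$. Hence $\|T_\lambda\|\le1/(2\lambda)$, and $T_\lambda$ is smooth in $\lambda>0$ in operator norm.
- Both $g$ and $r^{-2}$ lie in $X_1$, the latter because $\sigma<1$. So their norms in $X_R$ tend to zero as $R\to\infty$.

Fix $N\ge1$ and consider parameters $|\varepsilon|<N$ and $\lambda>1/N$. Put $\rho=1/(2MN)$, and choose $R\ge2N$ so that $\|q_\varepsilon\|\le\rho/N$ for all these $\varepsilon$. The right side of (8) then maps the ball $\|w\|\le\rho$ into the ball of radius $3\rho/4$, with Lipschitz constant at most $1/2$. It is smooth in $(w,\varepsilon,\lambda)$. So it has a fixed point $w_{\varepsilon,\lambda}\in X_R$ that is $C^1$ in $(\varepsilon,\lambda)$. By (7), $w'_{\varepsilon,\lambda}$ is also $C^1$ with values in $X_R$.

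Since $w(\infty)=0$, the corresponding $V$ and $V'$ decay exponentially. Let $Y$ be any solution of the same linear equation with $Y,Y'\in L^2((R,\infty),r\,dr)$. The Wronskian $r(YV'-Y'V)$ is constant and integrable, hence zero. So $Y$ is a multiple of $V$.

Now let $0<\varepsilon<N$ and $\Lambda=\Lambda(\varepsilon)>1/N$. We apply the last observation twice: to $Y=U_\varepsilon\in H^1$ with parameters $(\varepsilon,\Lambda)$, and to $Y=K_0(\Lambda r)$ with parameters $(0,\Lambda)$. The second choice is allowed because $K_0$ is a positive solution of the modified Bessel equation that decays exponentially with its derivative. Since $\chi(\Lambda r)=1$ for $r\ge R$, we obtain

$$\partial_r\phi=\Lambda+\frac1{2r}-w_{\varepsilon,\Lambda},\qquad\qquad \partial_r\phi_1=w_{0,\Lambda}-w_{\varepsilon,\Lambda}\qquad(r\ge R).$$

The first identity gives $\partial_r\phi\to\Lambda$. The second shows that $\partial_r^j\phi_1$ is $C^1$ in $\varepsilon$ with values in $L^2_\sigma(\{r>R\})$, for $1\le j\le k+2$. On $r\ge1$, the Cartesian derivatives of $\phi_1$ of these orders are combinations of the radial ones with bounded coefficients. Step 2 covers the disc $r<R+1$. As $N$ is arbitrary, this proves (iii).

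*Uniqueness.* Let $(\tilde\phi,\tilde\Omega)$ be another solution as in the theorem. By Cauchy–Schwarz and $\sigma>0$, we have $\int_1^\infty|\partial_r\tilde\phi_1|\,dr<\infty$. Thus $\tilde u=e^{-\tilde\phi}$ decays exponentially, and (3) gives $\tilde u\in H^2$. Green's identity gives $(\tilde\Omega-\Omega)\int\tilde u\,U_\varepsilon=0$. Both functions are positive, so $\tilde\Omega=\Omega$. Then $\tilde u=\tilde u(0)U_\varepsilon$ by (4). ∎

**Remark.** Step 1 uses only that $g\not\equiv0$ is radial, continuous, nonnegative, and tends to zero. For such $g$, the fixed point and Wronskian arguments work in $C_0([R,\infty))$ with the supremum norm, and still give $\partial_r\phi\to\Lambda>0$. So every such defect generates a target pattern, however slowly it decays.

## 3. The limit $\varepsilon\to0$

We keep the normalization $b=1$.

### Proof of Proposition 2

**(a)** If $g_f\not\equiv0$, we may take $\nu>\mu$ in (5). Then

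$$C(\varepsilon)\ge \mathrm{const}\cdot\varepsilon\exp\Bigl[\frac2\varepsilon\Bigl(\frac1\mu-\frac1\nu\Bigr)\Bigr]\to\infty .$$

Now let $g=g_c$. By Cauchy–Schwarz, $\int g\,(1+r)^{2\delta}\,dx<\infty$ for some $\delta\in(0,1)$. The standard expansions of $K_0$ and $K_0'$ [AS, §§9.6–9.7] give

$$K_0(z)=-\log(z/2)-\gamma+F(z),\qquad |F(z)|+|zF'(z)|\le\mathrm{const}\cdot z^\delta\quad(z>0).$$

Put $v=\sqrt{g/2\pi}$, so that $\|v\|_2^2=\mu$. For $t>0$ put $\Lambda_t=2e^{-\gamma-1/t}$. Let $S_t$ be the operator on $L^2(\mathbb R^2)$ with kernel

$$v(x)\bigl[-\log|x-y|+F(\Lambda_t|x-y|)\bigr]v(y),$$

where the $F$ term is omitted for $t\le0$. This operator is Hilbert–Schmidt. The $F$ term and its $t$-derivative have Hilbert–Schmidt norm $O(t^{-2}e^{-\delta/t})$ as $t\downarrow0$. Hence $S_t$ is $C^1$ in $t\in\mathbb R$.

For small $\varepsilon>0$, define $t=t(\varepsilon)$ by $\Lambda_t=\Lambda(\varepsilon)$. Then $t\to0$ as $\varepsilon\to0$. The kernel of $(\Lambda^2-\Delta)^{-1}$ is $K_0(\Lambda|x-y|)/2\pi$. So by (3), the function $f=vu_\varepsilon$ satisfies

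$$f=\varepsilon t^{-1}\langle v,f\rangle v+\varepsilon S_tf,\qquad\langle v,f\rangle>0 .$$

Inverting $1-\varepsilon S_t$ and pairing with $v$ gives

$$t=\varepsilon\mu+\varepsilon^2h(\varepsilon,t),\qquad h=\langle v,S_t(1-\varepsilon S_t)^{-1}v\rangle .$$

The function $h$ is $C^1$ near $(0,0)$. By the implicit function theorem, $t(\varepsilon)$ is $C^1$ up to $\varepsilon=0$. So is

$$\log C=\frac2{\varepsilon\mu}-\frac2t=\frac{2h}{\mu(\mu+\varepsilon h)} .$$

**(b)** On each disc, $\phi_1=\phi$ for small $\varepsilon$. By (4) and $\Omega'(0)=0$,

$$\partial_\varepsilon\partial_r\phi_1\big|_{\varepsilon=0}=\frac1r\int_0^rg(s)\,s\,ds$$

locally. A derivative in $L^2(\mathbb R^2)$ would have to agree with this function. But for large $r$ it exceeds a positive multiple of $1/r$, so it is not in $L^2(\mathbb R^2)$.

**(c)** Let $f=\partial_r\phi_1$, which equals $\partial_r\phi$ near the origin. By (1), $f'(0)=(\varepsilon g(0)-\Omega)/2$. By (6), this is nonzero for small $\varepsilon>0$. The Hessian of $f(|x|)$ has the eigenvalue $f'(r)/r$, which is therefore not square integrable near the origin. ∎

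### Proof of Proposition 3

**The case $m<2$.** Put $\ell=(A\varepsilon)^{-1/(2-m)}$ and $W_\ell(y)=\ell^mg(\ell y)/A$. Substituting $u(x)=\ell^{-1}v(x/\ell)$ in the definition of $\Omega$ gives

$$\ell^2\Omega=\sup\Bigl\{\int\bigl(W_\ell v^2-|\nabla v|^2\bigr):\ v\in H^1\text{ radial},\ \|v\|_2\le1\Bigr\}.$$

We have $0\le W_\ell\le c_1|y|^{-m}$ for a constant $c_1\ge1$. Fix $1<p<2/m$. As $\ell\to\infty$, $W_\ell\to|y|^{-m}$ in $L^p(B_1)$ and uniformly outside $B_1$. Hölder's inequality and the embeddings $H^1\subset L^q$, $2\le q<\infty$, give

$$\Bigl|\int(W_\ell-|y|^{-m})v^2\Bigr|\le o(1)\,\|v\|_{H^1}^2 .$$

Splitting the integral at a small radius gives, in the same way,

$$c_1\int|y|^{-m}v^2\le\tfrac12\|\nabla v\|_2^2+c_2\|v\|_2^2 .$$

By the second inequality, all these suprema, including $E_m$, may be taken over one bounded subset of $H^1$, and they are finite. By the first, $\ell^2\Omega\to E_m$. Finally $E_m>0$: dilating a test function by a large factor $s$ scales the potential term by $s^{-m}$ and the gradient term by $s^{-2}$.

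**The case $m=2$.** Put $z=r\partial_r\phi$, and let a dot denote $d/d\log r$. Then (1) reads

$$\dot z=z^2+r^2(\varepsilon g-\Omega). \tag{9}$$

Fix $0<\theta<A/2$, and choose $D$ with $|r^2g-A|\le\theta$ for $r\ge D$. Put $\kappa_\pm=\sqrt{(A\pm2\theta)\varepsilon}$. By Step 2, $z(D)=O(\varepsilon)$, so $\arctan(z(D)/\kappa_\pm)\to0$.

For $D\le r\le\sqrt{\theta\varepsilon}/\Lambda$, equation (9) gives $\dot z\ge z^2+\kappa_-^2$. On this interval $\arctan(z/\kappa_-)$ increases at rate at least $\kappa_-$, and it stays below $\pi/2$. Hence

$$\kappa_-\log\frac{\sqrt{\theta\varepsilon}}{\Lambda D}\le\frac\pi2+o(1). \tag{10}$$

This also holds if the interval is empty.

For the opposite bound, let $\varepsilon$ be small. For $r\ge1/\Lambda$ we have $\varepsilon g<\Omega$, so $rU_\varepsilon'$ is increasing there. It must then be negative, because $U_\varepsilon$ is positive and lies in $L^2$. Thus $z>0$ for $r\ge1/\Lambda$.

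If $z\le1/2$ held throughout $[1/\Lambda,e/\Lambda]$, then (9) would give $\dot z\le\frac14+\kappa_+^2-1<-\frac12$ there. This would force $z(e/\Lambda)<0$. So $z$ exceeds $1/2$ somewhere in that interval.

For $r\ge D$ we have $\dot z\le z^2+\kappa_+^2$. Thus $\arctan(z/\kappa_+)$ rises from $o(1)$ to $\pi/2-o(1)$ at rate at most $\kappa_+$, and

$$\kappa_+\log\frac e{\Lambda D}\ge\frac\pi2-o(1). \tag{11}$$

Let $\varepsilon\to0$ and then $\theta\to0$ in (10) and (11). This gives $\sqrt{A\varepsilon}\,\log(1/\Lambda)\to\pi/2$, which is the claim since $\Omega=\Lambda^2$. ∎

The proof of (11) uses only the upper bound on $g$. So the frequency is small beyond all orders whenever $g=O(r^{-2})$.
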